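\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\Hd}{\mathcal{H}^{d}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{Indeterminacy estimates and the shape of large minimizers\\
in the Wasserstein isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
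We solve the isoperimetric problem with Wasserstein repulsion, a model for
bilayer membranes, for all large volumes. In every dimension $n\geq2$ and for
every exponent $1\leq p<\infty$, the minimizer is unique up to translations and
is exactly a spherical shell. For $n\geq 2$ the minimizers had been identified
only when the perimeter dominates, in which case they are balls.

The proof extends to all exponents the localization argument behind the
indeterminacy estimate of Cavalletti and Farinelli. As an application, among
sets of given volume and given large perimeter, the shell is the only one that
is cheapest to transport into its complement.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the competition between the perimeter of a set and the cost
of moving its mass somewhere else.

Fix $n\geq2$ and $p\in[1,\infty)$, and identify a set with the Lebesgue measure
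restricted to it. For $E\subset\R^n$ of finite volume let
$$
\W(E):=\min\left\{W_p^p(E,F)\colon |F|=|E|,\ |E\cap F|=0\right\}.
$$
If $\W(E)$ is small then $E$ is thin, and its perimeter is large. This is an
instance of the indeterminacy principle studied by Sagiv and Steinerberger
\cite{SS} and obtained with the sharp exponent by Cavalletti and Farinelli
\cite{CF}. Our question is which sets achieve the best compromise, that is,
which sets solve
\begin{equation}\label{E:problem}
\min\left\{\Per(E)+\tfrac1p\W(E)\colon |E|=V\right\}.
\end{equation}

For $p=1$ this energy was introduced by Peletier and R\"oger \cite{PR} to
describe lipid bilayers, $E$ and $F$ being occupied by the tails and the heads
of the molecules. They proved that in the plane it $\Gamma$-converges, after
rescaling, to the elastica functional. In $\R^3$, Lussardi, Peletier and R\"oger
\cite{LPR} proved a lower bound and constructed recovery sequences for a bending
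energy of Helfrich type; see also \cite{LR}. These results suggest that large
minimizers look like round vesicles. Our main result is that they are exactly
round vesicles.

\begin{theorem}[Large minimizers are shells]\label{T:main1}
Let $n\geq2$ and $1\leq p<\infty$. There is $V_0=V_0(n,p)$ such that for
$V\geq V_0$ problem \eqref{E:problem} has exactly one solution up to
translations and null sets. It is a shell $\{\varrho_-<|x|<\varrho_+\}$, and the
optimal set $F$ is the union of two concentric shells adjacent to it.

Moreover, write $V=2|\mathbb S^{n-1}|R^{n-1}$. As $V\to\infty$ we have
$\varrho_\pm=R\pm1+o(1)$, and the minimum equals
\begin{equation}\label{E:kappa}
\frac{p+1}{p}\,V+\left(2\kappa(n-1)^2|\mathbb S^{n-1}|+o(1)\right)R^{n-3},
\qquad \kappa:=\frac{n}{12(n-1)}+\frac{p+1}{24}.
\end{equation}
\end{theorem}

\noindent\emph{Setting and scope:}
\begin{itemize}
\item[-] The competitors are all sets of finite perimeter. No symmetry,
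regularity or topology is imposed.
\item[-] The statement about the shape holds at each finite $V\geq V_0$, and not
only in the limit.
\item[-] For $n=3$ the second term in \eqref{E:kappa} tends to $4\pi(p+4)/3$.
For $p=1$ this is the value on the sphere of the bending energy of \cite{LPR}.
\item[-] The threshold $V_0$ comes from a compactness argument and is not
explicit.
\end{itemize}

We start from the idea of \cite{CF}. There the space is decomposed into the rays
of the $L^1$-optimal transport, the cost and the perimeter are both
disintegrated along the rays, and the estimate is proved on one ray at a time.
For $p=1$, transport rays were already used on the present energy in
\cite{PR,LPR}. For $p>1$ there are no rays, since the trajectories of the optimal
map may cross. They never cross at the same time, however. We therefore label
each particle by the point $x$ and the time $s\in(0,1)$ at which it leaves $E$,
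and use the segments $\{x\}\times(0,1)$ as needles (Section~\ref{S:loc}). On each
needle we prove two estimates (Section~\ref{S:oned}). The first is sharp to
second order and forces minimizers to approach a doubly covered sphere
(Section~\ref{S:conv}). The second is an equality for the best shell, and turns
this convergence into an identity (Section~\ref{S:rigid}).

\subsection{Applications: optimal indeterminacy and strong repulsion}

Theorem \ref{T:main1} yields the optimal form of the indeterminacy principle for
thin sets.

\begin{theorem}[Optimal indeterminacy estimate]\label{T:main2}
There is $C_0=C_0(n,p)$ with the following property. Let $0<|E|<\infty$ and
$C_0|E|^{(n-1)/n}\leq\Per(E)<\infty$, and let $E^\sharp$ be the shell centred at
the origin with the same volume and perimeter as $E$. Then
$\W(E)\geq\W(E^\sharp)$, with equality only if $E$ is a translate of $E^\sharp$.
\end{theorem}

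The second application concerns the family of problems
\begin{equation}\label{E:BCL}
\min\left\{\Per(E)+\lambda\W(E)^\alpha\colon |E|=|B_1|\right\},
\qquad\lambda,\alpha>0.
\end{equation}
The case $\alpha=1/p$ was posed by Buttazzo, Carlier and Laborde \cite{BCL}, who
found the minimizers on the line and proved existence in the plane. Xia and Zhou
\cite{XZ} obtained existence in higher dimensions for small $\lambda$ and certain
exponents. General existence is due to Novack, Topaloglu and Venkatraman
\cite{NTV}, who record the characterization of minimizers in higher dimensions
as an open problem, and to Candau-Tilh and Goldman \cite{CG}. The latter authors
also proved that, for all $n,p,\alpha$, the minimizers are balls when $\lambda$
is small. We settle the opposite regime in the same generality.

\begin{theorem}[Strong repulsion]\label{T:main3}
For all $n\geq2$, $1\leq p<\infty$ and $\alpha>0$ there is $\lambda_1$ such
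that, for $\lambda\geq\lambda_1$, every minimizer of \eqref{E:BCL} is the region
between two concentric spheres.
\end{theorem}

\subsection{Outlook}

Intermediate volumes in \eqref{E:problem} are not covered by \cite{CG} or by this
paper. There a flat piece of bilayer with a rounded rim is a natural competitor,
and we do not expect all minimizers to be radial. An explicit bound for $V_0$
would require a quantitative version of Section~\ref{S:conv}.

\section{Preliminaries}\label{S:prel}

Throughout, $d:=n-1$ and $m:=2|\Sd|$. Unless otherwise indicated, $c,C>0$ depend
only on $n$ and $p$. For a unit vector $\theta$ we put
$$
\Pi_\theta:=I-\theta\otimes\theta,\qquad
\Gamma_\theta:=\Pi_\theta+\sqrt{p-1}\;\theta\otimes\theta .
$$

\subsection{Optimal transport}

By \cite[Theorem 1.1, Propositions 2.1 and 2.2]{CG}, problems \eqref{E:problem}
and \eqref{E:BCL} have minimizers, every minimizer $E$ is bounded, $\W(E)$ is
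attained by a unique and bounded set $F$, and $\W$ is lower semicontinuous in
$L^1$. A dilation by $\ve:=1/R$ turns \eqref{E:problem} into the minimization of
\begin{equation}\label{E:G}
G_\ve(E):=\frac1{\ve^2}\left(\Per(E)+\frac{\W(E)}{p\,\ve^{p+1}}
-\frac{p+1}{p}\,m\right),\qquad |E|=\ve m .
\end{equation}
We recall the structure of the optimal transport between disjoint bounded sets
$E,F$ of equal volume.

\smallskip\noindent\emph{The case $p>1$} (\cite{GM}, and \cite[Theorem
6.2.7]{AGS} with its proof). There is an optimal map $T$, cyclically monotone on
a set of full measure. It has an approximate differential $L$ almost everywhere,
with $\det L=1$. The Hessian of $|\cdot|^p$ at $T(z)-z$, multiplied on the right
by $L(z)$, is symmetric and positive definite. This Hessian is a multiple of
$\Gamma_\theta^2$, where $\theta$ is the direction of $T(z)-z$. Hence
$\tilde L:=\Gamma_\theta L\Gamma_\theta^{-1}$ is symmetric and positive definite.

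\smallskip\noindent\emph{The case $p=1$} (\cite{CFM,Kl}; see also \cite[Section
3]{LPR}). Up to a null set, $E\cup F$ is covered by disjoint open transport rays
$\{z+t\theta(z)\colon t\in I_z\}$. The direction $\theta$ is $C/\ell$-Lipschitz
on the set of points at distance at least $\ell$ from the ends of their rays. The
base points $z$ can be taken in countably many $C^{1,1}$ hypersurfaces normal to
the rays. By the Lusin--Whitney theorem we may then take them in countably many
compact subsets of $C^2$ hypersurfaces. We have $I+tD\theta(z)>0$ on $I_z$, and
Lebesgue measure is $h_z(t)\,dt\,d\Hd(z)$ with $h_z(t)=\det(I+tD\theta(z))$. On
almost every ray $E$ and $F$ have equal mass. The increasing rearrangements $T_z$
between them satisfy $T_z(t)>t$ and together form an optimal map.

\subsection{Perimeters}

Let $E$ be a bounded set of finite perimeter, $S$ its reduced boundary and $\nu$
its outer normal. Integrals on $S$ are taken with respect to $\Hd$, and
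$\nabla_S,D_S,\dv_S$ are tangential derivatives. We refer to \cite{AFP} for sets
of finite perimeter and to \cite{Si} for currents and varifolds.

Stokes' formula $\int_S\mathrm d(\zeta\phi)=0$ holds for smooth $(d-1)$-forms
$\phi$ and Lipschitz functions $\zeta$. Indeed, the tangential gradients of the
mollifications of $\zeta$ converge weakly$^*$ on every $C^1$ hypersurface. In
particular $\int_S(\nu_i\nabla_{S,j}-\nu_j\nabla_{S,i})\zeta=0$. Taking
$\zeta=\theta_iX_j$ and summing gives, for Lipschitz vector fields $\theta,X$,
\begin{equation}\label{E:stokes}
\int_S(X\cdot\nu)\dv_S\theta
=\int_S(\theta\cdot\nu)\dv_SX+\nu\cdot(D_S\theta\,X)-\nu\cdot(D_SX\,\theta).
\end{equation}

The next inequality is of Michael--Simon type, with the derivative of an
approximate normal in the role of the curvature.

\begin{lemma}\label{L:sob}
Let $\theta\colon\R^n\to\R^n$ and $\chi\colon\R^n\to[0,1]$ be Lipschitz, and let
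$U:=S\cap\{\chi>0\}$. Then
$$
\Hd(S\cap\{\chi=1\})\leq
C\left(\int_U1+|\nabla_S\chi|+|D_S\theta|\right)^{n/d}+C\int_U|\theta-\nu|^2 .
$$
\end{lemma}

\begin{proof}
Multiplying by cut-off functions of unit cubes and summing, we may assume that
$\chi$ is supported in a cube of side $3$. Call $\mathcal I$ the first integral.
Fix $\mathbf e\in\{\pm e_1,\dots,\pm e_n\}$ and let
$g:=\min\{\chi,2\sqrt n\,\theta\cdot\mathbf e-1/2\}$. By slicing, for some
$t\in(0,1)$ the integral current $S\cap\{g>t\}$ has boundary mass at most
$C\mathcal I$. Its projection on $\mathbf e^\perp$ is an integer valued $BV$
function $\phi$ supported in a ball of fixed radius, so
$$
\int_{S\cap\{g>t\}}\nu\cdot\mathbf e\leq\int|\phi|\leq\int|\phi|^{n/d}
\leq C\mathcal I^{n/d}.
$$
The part of $U$ where $|\theta-\nu|>1/(4\sqrt n)$ has measure at most
$C\int_U|\theta-\nu|^2$. Outside it, $g>t$ implies $\nu\cdot\mathbf e>0$, while
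$\chi=1$ and $\nu\cdot\mathbf e\geq1/\sqrt n$ imply $g>t$. Summing over
$\mathbf e$ proves the claim.
\end{proof}

\subsection{Varifolds and the Willmore inequality}

For $d=2$ the next lemma is Willmore's inequality, and for smooth submanifolds
of higher dimension sharp $L^2$ inequalities are due to Case and Mengesha
\cite{CaM}. We need it for varifolds and so include a proof. It follows the
method of Brendle \cite{Br} and Brendle--Eichmair \cite{BE}, and uses the convex
hull as Almgren does in \cite{Al}.

Let $\mu$ be the weight of an integral $d$-varifold in $\R^n$, with density
$\Theta$, and suppose that $\int\dv_\mu X\,d\mu=-\int\vec H\cdot X\,d\mu$ for all
$X\in C^1_c$, with $\vec H\in L^2(\mu)$. By Menne \cite[Theorem 1]{Me}, $\mu$ is
concentrated on countably many $C^2$ hypersurfaces $\Sigma$, whose mean curvature
vectors agree $\mu$-a.e.\ with $\vec H$. By Sch\"atzle \cite[Theorem 3.1]{Sc}, it
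follows that
\begin{equation}\label{E:height}
\int_{B_t(x)}\dist(z-x,T_x\mu)^2\,d\mu(z)=O_x(t^{d+4})
\qquad\text{for $\mu$-a.e.\ }x .
\end{equation}

\begin{lemma}\label{L:will}
If $\mu(\R^n)=a|\Sd|$ with $0<a<\infty$, then
$\int|\vec H|^2d\mu\geq d^2|\Sd|\,a^{1-2/d}$. Equality holds only for a round
sphere of multiplicity one.
\end{lemma}

\begin{proof}
Testing with truncations of $X=x$ shows that $\vec H\not\equiv0$. Let
$h:=|\vec H|/d$ and rescale so that $\int(1-h^2)\,d\mu=0$. We assume $a\leq1$ and
must show that $\mu$ is a unit sphere.

{\bf Step 1.} By \cite{Mc95}, the gradient of a convex function $\Psi$ pushes the
uniform probability on $B_1$ to $\mu/\mu(\R^n)$. The function
$\psi(x):=\sup_{\xi\in B_1}(\xi\cdot x-\Psi(\xi))$ is convex and $1$-Lipschitz,
and $\mu(K)\leq na\,|\partial\psi(K)|$ for Borel sets $K$.

On each $\Sigma$, with unit normal $\nu$, the function $\psi$ is locally
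semiconvex. So it is twice differentiable almost everywhere, and
$\nabla_\Sigma\psi$ is Lipschitz on countably many sets covering almost all of
$\Sigma$. At such points every element of $\partial\psi(x)$ has the form
$\nabla_\Sigma\psi+y\nu$, with $|y|\leq1$ and $D^2_\Sigma\psi+yD\nu\geq0$. The
determinant of this matrix is the Jacobian of
$(x,y)\mapsto\nabla_\Sigma\psi+y\nu$. Put $\beta:=\Delta_\Sigma\psi/d$. The area
formula and the arithmetic-geometric mean inequality give
\begin{equation}\label{E:abp}
\frac{\Theta}{na}\leq J(\beta,h):=\int_{-1}^1(\beta+yh)_+^d\,dy
\qquad\mu\text{-a.e.}
\end{equation}

{\bf Step 2.} We show that $\int\beta\,d\mu\leq0$. Write
$\Delta_\mu\eta:=\dv_\mu\nabla\eta+\vec H\cdot\nabla\eta$. This operator is
symmetric on smooth functions. Mollifying $\psi$, we see that
$\eta\mapsto\int(\psi\Delta_\mu\eta+|\vec H|\eta)\,d\mu$ is a non-negative
measure of mass at most $\int|\vec H|\,d\mu$. It suffices to prove that its
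density with respect to $\mu$ is $\Delta_\Sigma\psi+|\vec H|$.

Fix a typical point $x\in\Sigma$ and a radial bump function $\eta$, and put
$\eta_t(z):=\eta((z-x)/t)$. Let
$g(z):=\psi(z)-\psi(x)-\nabla_\Sigma\psi(x)\cdot(z-x)$. Since $\vec H(x)$ is
normal to $\Sigma$,
$$
\int\psi\Delta_\mu\eta_t\,d\mu=\int g\Delta_\mu\eta_t\,d\mu+o(t^d).
$$
We have $|g(z)|\leq C_x|z-x|^2+2\dist(z-x,T_x\Sigma)$, so
$\int_{B_t(x)}g^2d\mu=O(t^{d+4})$ by \eqref{E:height}. By Cauchy--Schwarz, the
term $g\vec H\cdot\nabla\eta_t$ and the integral outside $\Sigma$ both contribute
$o(t^d)$. On $\Sigma$ we insert the Taylor expansion of $g$ and obtain
$\Delta_\Sigma\psi(x)\int\eta_t\,d\mu+o(t^d)$, as required.

{\bf Step 3.} Let $b:=d/(2n)$. We claim that $J(b(1-h^2),h)\leq1/n$ for all
$h\geq0$, with strict inequality for $h>1$. Put $h_*:=2^{-n/d}$. Then
$b\leq h_*$, because $2^{1/d}\leq1+1/d$. Since $J$ is non-decreasing in both
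variables and $J(h_*,h_*)=1/n$, the claim holds for $h\leq h_*$.

For $h\geq h_*$ we use $J(\beta,h)\leq(\beta+h)_+^n/(nh)$. The function
$\phi(h):=h^{1/n}-h-b(1-h^2)$ satisfies $\phi(h_*)>0$ and
$\phi(1)=\phi'(1)=0<\phi''(1)$, and $\phi''$ is increasing. Hence $\phi>0$ on
$[h_*,\infty)\setminus\{1\}$, which proves the claim.

{\bf Step 4.} By \eqref{E:abp} and Step 3, $\beta\geq b(1-h^2)$ almost
everywhere, and Step 2 forces equality. Thus $a=1$, $\Theta=1$ and $h\leq1$,
whence $h=1$ and $\beta=0$. By the monotonicity formula $\supp\mu$ is compact.

Equality in \eqref{E:abp} means that $\partial\psi(x)\subset\overline B_1$
contains $\nabla_\Sigma\psi+y\nu$ for all $y\in[0,1]$, where $\nu=-\vec H/d$. So
$\nabla_\Sigma\psi=0$ and $0,\nu(x)\in\partial\psi(x)$ almost everywhere. Hence
$\psi$ is constant on $\supp\mu$, and $\nu(x)$ is an outer normal at $x$ to the
convex hull $K$ of $\supp\mu$. In particular $\mu\leq\Hd\llcorner\partial K$.
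Testing with $X=x-x_0$, where $x_0\in K$, gives
$|\Sd|=\int\nu\cdot(x-x_0)\,d\mu\leq n|K|$.

The boundary of a convex body has density at most one at every point. By
Allard's theorem $\supp\mu$ is therefore a closed $C^1$ hypersurface, and so it
is all of $\partial K$. Now $\Per(K)=|\Sd|$ and $|K|\geq|B_1|$, so $K$ is a unit
ball.
\end{proof}

\section{Localization along transport trajectories}\label{S:loc}

Let $E$ be a bounded set of finite perimeter with $|E|=\ve m$, and let $F$ attain
$\W(E)$. We describe the particle that leaves $E$ through $x\in S$ at time $s$ by
its direction $\theta$ and the length $\ve r$ of its trajectory. A matrix $A$
records the gradient of the velocity field. We write $w=w(s):=s(1-s)$.

\begin{proposition}\label{P:loc}
There are a measurable set $\cA\subset S\times(0,1)$ and measurable maps $r>0$,
$\theta\in\Sd$ and $A=A^T$ on $\cA$, with $\theta\cdot\nu>0$, such that the
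following holds.
\begin{itemize}
\item[(i)] The matrices $I-sA$ and $I+(1-s)A$ are positive definite and have the
same determinant $\rho$.
\item[(ii)] Let $j:=r\rho\,\theta\cdot\nu$. The map
$(x,s)\mapsto(x-\ve sr\theta,\,x+\ve(1-s)r\theta)$ pushes the measure
$\ve j\,d\Hd ds$ on $\cA$ to an optimal plan between $E$ and $F$.
\item[(iii)] If $\cJ\subset(0,\infty)$ is a compact interval, then on
$\cA\cap\{r\in\cJ\}$
$$
|\theta(x,s)-\theta(x',s)|\leq\frac{C_\cJ|x-x'|}{\ve w(s)},\qquad
|r(x,s)-r(x,s')|\leq\frac{C_\cJ|s-s'|}{\min\{w(s),w(s')\}} .
$$
\item[(iv)] Let $N:=A\theta\cdot\theta$. Almost everywhere on $\cA$, in the sense
of approximate derivatives,
$$
\ve r\,D_S\theta=\Pi_\theta A\Gamma_\theta\Pi_\nu,\qquad\partial_sr=-rN .
$$
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1: the case $p>1$.} Let $T_s:=(1-s)\mathrm{Id}+sT$. Consider two
trajectories, with displacements $\ve v$ and $\ve v'$, which at time $s$ are at
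$x$ and $x+\ve\zeta$. Monotonicity gives
\begin{equation}\label{E:mono}
|v|^p+|v'|^p\leq|sv+(1-s)v'+\zeta|^p+|(1-s)v+sv'-\zeta|^p .
\end{equation}
By strict convexity $\zeta=0$ implies $v=v'$, so $T_s$ is injective for $0<s<1$.

Up to a null set, $E$ is a countable union of disjoint compact sets on each of
which $T$ and $L$ agree with a $C^1$ map and its differential. The eigenvalues of
$L$ are positive. So we may assume that each piece lies in a ball $U$ such that,
for the corresponding $C^1$ map, $(z,s)\mapsto(T_s(z),s)$ is a diffeomorphism on
a neighbourhood of $\overline U\times[0,1]$.

Pull back $E\times\R$ by this diffeomorphism and slice in the $s$ direction
\cite[Theorem 3.108]{AFP}. For almost every $z$ the function
$s\mapsto\mathbf 1_E(T_s(z))$ has finitely many jumps. They occur at transversal
crossings of $S$, and the sign of $(T(z)-z)\cdot\nu$ gives their direction. Since
$s\mapsto\mathbf 1_E\circ T_s$ is continuous in $L^1(U)$, the traces at $s=0$ and
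$s=1$ are $1$ and $0$ for almost every $z$ in the piece. Hence there is a first
exit time $s(z)\in(0,1)$.

The map $z\mapsto(T_{s(z)}(z),s(z))$ is injective. Let $\cA$ be its image, and
put there
$$
\ve r\theta:=T(z)-z,\qquad A:=(\tilde L-I)\big((1-s)I+s\tilde L\big)^{-1}.
$$
Then $I-sA=((1-s)I+s\tilde L)^{-1}$ and $I+(1-s)A=\tilde L(I-sA)$, which gives
(i). On each piece, the map $(x,s)\mapsto T_s^{-1}(x)$ has differential
$(\dot x,\dot s)\mapsto(DT_s)^{-1}(\dot x-\ve r\theta\dot s)$. Its Jacobian on
$S\times(0,1)$ is therefore $\ve j$, and the area formula gives (ii). The $C^1$
field $\ve v:=(T-\mathrm{Id})\circ T_s^{-1}$ satisfies
$\ve Dv=\Gamma_\theta^{-1}A\Gamma_\theta$ on the piece, and
$\partial_sv=-\ve Dv\,v$. This gives (iv).

Property (iii) is Mather's shortening estimate \cite[Chapter 8]{Vi}. Let
$|v|,|v'|\in\cJ$ in \eqref{E:mono}. At $\zeta=0$ the right-hand side is at most
the left-hand side minus $c_\cJ w|v-v'|^2$. For $|\zeta|\leq1$ it exceeds its
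value at $\zeta=0$ by at most $C_\cJ(|\zeta||v-v'|+|\zeta|^2)$. This follows from
Taylor's formula if $|\zeta|$ and $|v-v'|$ are both small, and from Lipschitz
continuity otherwise. Hence $|v-v'|\leq C_\cJ|\zeta|/w$, which is trivial for
$|\zeta|>1$. This proves the first bound. For the second, note that the
trajectory labelled $(x,s')$ is at $x+\ve(s-s')v'$ at time $s$.

\smallskip
{\bf Step 2: the case $p=1$.} The ray coordinates $(z,t)$ are locally $C^1$
diffeomorphisms, so we may slice $E$ along the rays. On almost every ray $E$ is a
locally finite union of intervals, and their right endpoints $b\in I_z$
correspond to points $x\in S$ with $\theta\cdot\nu>0$. By the area formula
$h_z(b)\,d\Hd(z)=\theta\cdot\nu\,d\Hd(x)$. Let $B$ be the differential of the ray
direction at $x$, computed in these coordinates. It is symmetric, $B\theta=0$,
and $h_z(b+t)=h_z(b)\det(I+tB)$.

Almost every $t$ in the interval ending at $b$ satisfies $T_z(t)>b$ and
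$h_z(T_z(t))T_z'(t)=h_z(t)$. Define $s$ by $(1-s)t+sT_z(t)=b$. The map
$t\mapsto s$ is strictly decreasing. Let $\cA$ be the set of pairs $(x,s)$ so
obtained, and put
$$
\ve r:=T_z(t)-t,\qquad N:=\frac{T_z'-1}{1-s+sT_z'},\qquad
A:=\ve rB+N\,\theta\otimes\theta .
$$
Both determinants in (i) equal $(1-sN)h_z(t)/h_z(b)$. Moreover
$dt/ds=-\ve r(1-sN)$, so $h_z(t)\,|dt|=\ve r\rho\,h_z(b)\,ds$. This gives (i),
(ii) and (iv).

The point $x$ is at distance at least $\ve rw$ from the ends of its ray, which
gives the first bound in (iii). For $s<s'$, the monotonicity of $T_z$ gives
$s/s'\leq r(x,s')/r(x,s)\leq(1-s)/(1-s')$, and the second bound follows.
\end{proof}

Let $f(r):=((p+1)r-r^{p+1})/p$. This function is strictly concave, with
$f(1)=1$, $f'(1)=0$ and $f''(1)=-(p+1)$. Define
$$
e:=1-f(r)\rho\,\theta\cdot\nu\quad\text{on }\cA,\qquad
e:=1,\ \ j:=0\quad\text{outside }\cA .
$$
By (ii), the volume and the energy disintegrate exactly along the needles:
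\begin{equation}\label{E:disint}
m=\int_S\int_0^1j\,ds,\qquad G_\ve(E)=\frac1{\ve^2}\int_S\int_0^1e\,ds .
\end{equation}

\section{One dimensional estimates}\label{S:oned}

Put $q(t):=\min\{|t|,t^2\}$. We first quantify the inequality $\rho\leq1$, which
is the concavity behind displacement convexity \cite{Mc97}. By (i),
$\log\rho=(1-s)\log\det(I-sA)+s\log\det(I+(1-s)A)$. In terms of the eigenvalues
$a_i$ of $A$ this reads
\begin{equation}\label{E:logrho}
-\log\rho=w\sum_i\int_0^{a_i}\frac{t\,dt}{(1-st)(1+(1-s)t)} .
\end{equation}
The denominator is at most $1+|t|$, and $w|a_i|\leq1$. Hence
\begin{equation}\label{E:rho}
w|A|\leq C,\qquad1-\rho\geq cw\,q(|A|),\qquad|\tr A|\leq Cq(|A|).
\end{equation}
The last bound is trivial for $|A|\geq1/2$, and otherwise follows by expanding
the logarithms of the two determinants in (i). In particular $e\geq0$.

Let $\cG:=\{e\leq1/2\}\subset\cA$. On $\cG$ the three numbers $f(r)$, $\rho$ and
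$\theta\cdot\nu$ lie in $[1-e,1]$, so $r$ lies in the compact interval
$\cJ:=\{f\geq1/2\}$. We now \emph{redefine} $r,\theta,A$ outside $\cG$, leaving
$e$ and $j$ unchanged. We set $A:=0$ there. Using (iii) and McShane's formula,
followed by truncation, we extend $\theta$ in the variable $x\in\R^n$ and $r$ in
the variable $\log(s/(1-s))$. This gives measurable functions with
$$
|\theta|\leq C,\qquad\mathrm{Lip}\,\theta(\cdot,s)\leq\frac C{\ve w},\qquad
r\in\cJ,\qquad|\partial_sr|\leq\frac Cw .
$$
The identities (iv) still hold almost everywhere on $\cG$. Finally let
$H:=\dv_S\theta$, and let $\tau:=|\theta-\nu|$ on $\cG$ and $\tau:=1$ elsewhere.
Almost everywhere on $S\times(0,1)$ we then have
\begin{gather}
|\theta-\nu|\leq C\tau,\qquad|1-\theta\cdot\nu|\leq C\tau^2,\qquad
|\nu^TD_S\theta|\leq\tau|D_S\theta|,\label{E:tau}\\
\tau^2+(r-1)^2+w^2|A|^2+\ve^2w^2|D_S\theta|^2\leq Ce,\qquad
|j-1|\leq C(\sqrt e+e).\label{E:coer}
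\end{gather}
For the bound on $j$ outside $\cG$, note that $f(r)\leq-r$ for large $r$.

\subsection{The bending estimate}

\begin{proposition}\label{P:bend}
For almost every $x\in S$, all $\xi\in\R$ and all small $\eta>0$,
$$
\Big(1+C\eta+\frac{C\ve|\xi|}{\eta}\Big)\frac1{\ve^2}\int_0^1e\,ds
\geq\kappa\Big(12\,\xi\int_0^1wH\,ds-\xi^2\Big).
$$
\end{proposition}

\begin{proof}
On $\cG$, (iv) gives $\ve rH=\tr A-N+O(\tau|A|)$. With \eqref{E:rho} and
\eqref{E:coer} we deduce
\begin{equation}\label{E:NH}
w|N+\ve H|+w|\partial_sr-\ve H|\leq Ce .
\end{equation}
This also holds outside $\cG$, where the left-hand side is bounded.

Put $\hat r:=(r-1)\mathbf 1_{\{|r-1|\leq\eta\}}$ and
$\hat N:=N\mathbf 1_{\{|A|\leq\eta\}}$, so that
$|\hat r-(r-1)|+w|\hat N-N|\leq Ce/\eta$. On $\cG\cap\{|A|\leq\eta\}$, formula
\eqref{E:logrho} gives $1-\rho=(1+O(\eta))w|A|^2/2$. There we also have
$|A|^2\geq N^2+(\tr A-N)^2/d\geq\frac ndN^2-C\eta|A|^2$. Hence, almost everywhere,
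\begin{align*}
(1+C\eta)e&\geq\frac{p+1}2\,\hat r^2+\frac n{2d}\,w\hat N^2\\
&\geq\frac{p+1}2\Big(2\ve\xi(s-\tfrac12)\hat r-\ve^2\xi^2(s-\tfrac12)^2\Big)
-\frac n{2d}\,w\big(2\ve\xi\hat N+\ve^2\xi^2\big).
\end{align*}
Integrate in $s$, and use \eqref{E:NH} together with
$\int_0^1(s-\frac12)(r-1)\,ds=\frac12\int_0^1w\,\partial_sr\,ds$. Since
$12\kappa=\frac{p+1}2+\frac nd$, the claim follows.
\end{proof}

\subsection{The best shell}\label{Ss:shell}

Consider a sphere of radius $R$ and a sign $\sigma=\pm$, and let
$k:=\sigma\ve/R$. The \emph{radial flow} with mass $M$ moves a layer of volume
$\ve M$ per unit area monotonically across the sphere, from one adjacent shell to
the other. It moves outwards if $\sigma=+$ and inwards if $\sigma=-$. Let $t_k$
be the inverse of $t\mapsto\int_0^t(1+kt')^d\,dt'$. The radial flow satisfies (i)
and (iv) with $\theta=\nu$, and has $\int_0^1j\,ds=M$ and
$$
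\int_0^1e\,ds=g(k,M):=1-\frac{p+1}pM
+\frac1p\int_0^M\big(t_k(y)-t_k(y-M)\big)^p\,dy .
$$
The function $g$ is smooth near $(0,1)$ and even in $k$. Since
$t_k(y)=y-\frac d2ky^2+\frac{2d^2+d}6k^2y^3+O(k^3)$, we can write
$g(k,M)=1-f(M)+k^2g_1(k,M)$ with $g_1$ smooth and
$$
g_1(0,1)=\frac{2d^2+d}{12}+\frac{(p-1)d^2}{24}=\kappa d^2 .
$$

Two radial flows with parameters $(R_\pm,M_\pm)$ empty the shell
$\{R_-<|x|<R_+\}$, and this shell has volume $\ve m$, provided that
\begin{equation}\label{E:constr}
R_+^dM_++R_-^dM_-=2,\qquad R_+^n-R_-^n=2n\ve .
\end{equation}
Near $R_\pm=M_\pm=1$ and $\ve=0$, these equations determine $R_\pm$ as smooth
functions of $(\ve,M_+,M_-)$. From now on $(R_\pm,M_\pm)$ denotes a minimizer of
$$
|\Sd|\,\ve^{-2}\sum_\sigma R_\sigma^d\,g(\ve/R_\sigma,M_\sigma)
$$
under \eqref{E:constr}, with $(M_+,M_-)$ in a small fixed closed neighbourhood of
$(1,1)$. We call $G_\ve^*$ the minimum value. Comparison with $M_\pm=1$ gives
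$\ve^{-2}\sum(M_\sigma-1)^2\leq C\sum|M_\sigma-1|$. Thus
\begin{equation}\label{E:upper}
M_\pm=1+O(\ve^2),\qquad R_\pm=1\pm\ve+O(\ve^2),\qquad
\min G_\ve\leq G_\ve^*\longrightarrow\kappa d^2m .
\end{equation}
The minimizer is interior, so there are multipliers $\gamma,\Lambda$ such that,
at $(R_\sigma,M_\sigma)$,
\begin{equation}\label{E:lagr}
\ve^{-2}\partial_Mg=\gamma,\qquad
\partial_R\big[R^d\big(\ve^{-2}g(\ve/R,M)-\gamma M\big)\big]=\sigma\Lambda R^d .
\end{equation}
The first equation shows that $\gamma$ is bounded. The second then reads
$\kappa d^2(d-2)-d\gamma=\sigma\Lambda+o(1)$ for both signs. Therefore
\begin{equation}\label{E:limits}
\Lambda\to0,\qquad
l_\sigma:=\ve^{-2}g(\ve/R_\sigma,M_\sigma)-\gamma M_\sigma\to2\kappa d .
\end{equation}

\subsection{Comparison with the best shell}

Let $r_\sigma(s)=1+O(\ve)$ and $j_\sigma(s)$ be the functions $r$ and $j$ of the
radial flow $(R_\sigma,M_\sigma)$. We measure the distance from this flow by
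$$
K_\sigma:=\sigma D_S\theta-\frac{\Pi_\nu}{R_\sigma},\qquad
D_\sigma:=\frac{\tau^2+(r-r_\sigma)^2+q(j-j_\sigma)}{\ve^2}+w^2|K_\sigma|^2 .
$$
Note that $\tr K_\sigma=\sigma H-d/R_\sigma$, and that
$D_\sigma\leq C(1+e/\ve^2)$ by \eqref{E:coer}.

\begin{proposition}\label{P:calib}
For small $\ve$ there are functions $a_\sigma\colon(0,1)\to[-C,C]$, independent
of $E$, such that for almost every $x\in S$ and both signs $\sigma$
\begin{equation}\label{E:calib}
\int_0^1\Big(\frac e{\ve^2}-\gamma j\Big)ds\geq
l_\sigma+\int_0^1w\,a_\sigma\tr K_\sigma\,ds+c\int_0^1D_\sigma\,ds .
\end{equation}
The numbers $\bar a_\sigma:=\int_0^1wa_\sigma\,ds$ satisfy
\begin{equation}\label{E:balance}
d\,l_\sigma R_\sigma^d-d\,\bar a_\sigma R_\sigma^{d-1}=\sigma\Lambda R_\sigma^n,
\qquad\bar a_\sigma\to2\kappa d .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\sigma$ and $k:=\sigma\ve/R_\sigma$.

{\bf Step 1: a total derivative.} Let
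$\mm(s,r):=\int_{-sr}^{(1-s)r}(1+kt)^d\,dt$, which equals $r+O(\ve)$ in $C^2$. A
radial flow across the sphere of radius $R_\sigma$ with mass $M$ has
$\mm(s,r)=M$ and $A=kr\Pi_\theta+N_0\,\theta\otimes\theta$. Here $N_0=N_0(s,kr)$
and the density $\rho_0=\rho_0(s,kr)$ are determined by (i). Explicitly, with
$h_-:=(1-skr)^d$ and $h_+:=(1+(1-s)kr)^d$,
$$
N_0=\frac{h_--h_+}{sh_-+(1-s)h_+}=\frac{\partial_s\mm}{r\,\partial_r\mm}
=O(\ve),\qquad1-\rho_0=O(\ve^2w).
$$
Put $f_\ve(r):=f(r)+\ve^2\gamma r$, so that $f_\ve\geq1/3$ on $\cJ$. Define
$\Phi$ by $\Phi(s,\mm(s,r)):=1-f_\ve(r)\rho_0(s,kr)$. Then
$$
\partial_M^2\Phi\geq c,\qquad\Phi(s,M_\sigma)=O(\ve^2),\qquad
\partial_M\Phi(s,M_\sigma)=O(\ve),
$$
and $\int_0^1\Phi(s,M)\,ds=g(k,M)-\ve^2\gamma M$ for $M$ near $1$. By
\eqref{E:lagr}, the function
$\beta(s):=-\int_0^s\partial_M\Phi(s',M_\sigma)\,ds'$ vanishes at $0$ and at $1$.
So $|\beta'|\leq C\ve$ and $|\beta|\leq C\ve w$.

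On the needle of $x$ we now let $M(s):=\mm(s,r(x,s))$ and
$$
\mathcal L:=e-\ve^2\gamma j+\partial_s\big(\beta(M-M_\sigma)\big).
$$
The function $\beta(M-M_\sigma)$ is Lipschitz and vanishes at both ends. So
\eqref{E:calib} follows from the pointwise bound
\begin{equation}\label{E:point}
\mathcal L\geq\Phi(s,M_\sigma)+\ve^2w\,a_\sigma\tr K_\sigma+c\,\ve^2D_\sigma .
\end{equation}
Outside $\cG$ this holds for any bounded $a_\sigma$, if $c$ and $\ve$ are small.
Indeed there $e\geq1/2$ and $j+\ve^2D_\sigma\leq Ce$, and the remaining terms are
$O(\ve)$.

On $\cG$, (iv) gives $\partial_sM=-r\,\partial_r\mm\,(N-N_0)$. Hence
$$
\mathcal L=\big[\Phi(s,M)+\beta'(M-M_\sigma)\big]+\tfrac12f_\ve\rho\,\tau^2
+\mathcal B,\qquad
\mathcal B:=f_\ve(\rho_0-\rho)-\beta r\,\partial_r\mm\,(N-N_0).
$$
By convexity, the bracket is at least $\Phi(s,M_\sigma)+c(r-r_\sigma)^2$.

{\bf Step 2: the term $\mathcal B$.} Write
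$A=kr\Pi_\theta+N\theta\otimes\theta+Z$, so that $Z\theta\cdot\theta=0$. We claim
that
\begin{equation}\label{E:B}
\mathcal B\geq\ve w\,a(s,r)\tr Z+c\big(w^2|Z|^2+(\rho-\rho_0)^2\big)
\end{equation}
for a function $a$ with $|a|+|\partial_ra|\leq C$.

Suppose first that $|A|\leq\eta_0$, a small constant. By the implicit function
theorem, the equality of the determinants in (i) determines $N$ as a smooth
function of $(s,kr,Z)$, up to $s=0$ and $s=1$. By \eqref{E:logrho}, $(1-\rho)/w$
is also smooth in these variables, and equals $|A|^2/2+O(|A|^3)$. It is therefore
uniformly convex in $Z$. Both functions are invariant under the orthogonal maps
fixing $\theta$, so their differentials in $Z$ at $Z=0$ are multiples of the
trace. Thus
$$
N-N_0=b_1(s,kr)\tr Z+O(|Z|^2),\qquad
\rho_0-\rho\geq w\big(b_2(s,kr)\tr Z+c|Z|^2\big),
$$
with $b_1,b_2$ smooth and $b_2(s,0)=0$. Also $|\rho-\rho_0|\leq Cw|Z|$. Since
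$|\beta|\leq C\ve w$, we obtain \eqref{E:B} with
$\ve a:=f_\ve b_2-\beta r\,\partial_r\mm\,b_1/w$.

If $|A|>\eta_0$, then $1-\rho\geq cw(1+|Z|+|N|)$ by \eqref{E:rho}. For small
$\ve$ it follows that $\mathcal B-\ve wa\tr Z\geq c(1-\rho)$ and
$w|Z|+|\rho-\rho_0|\leq C(1-\rho)$. So \eqref{E:B} holds again.

{\bf Step 3: conclusion.} By (iv),
$\ve D_S\theta=k\Pi_\theta\Pi_\nu+r^{-1}\Pi_\theta Z\Gamma_\theta\Pi_\nu$ on
$\cG$. Hence
$$
\ve|K_\sigma|\leq C(|Z|+\ve\tau),\qquad
\tr Z=\sigma\ve r\tr K_\sigma+O(\tau|Z|+\ve\tau^2).
$$
Also $|j-j_\sigma|\leq C(|r-r_\sigma|+|\rho-\rho_0|+\tau^2)$. So the positive
terms found in Steps 1 and 2 control $\ve^2D_\sigma$. Put
$a_\sigma(s):=\sigma r_\sigma(s)\,a(s,r_\sigma(s))$. Replacing $\ve wa\tr Z$ by
$\ve^2wa_\sigma\tr K_\sigma$ costs at most
$C\ve(\tau^2+(r-r_\sigma)^2+w^2|Z|^2)$, which is absorbed. This proves
\eqref{E:point}.

On $\cG$ we have used only (i) and (iv). So \eqref{E:calib} applies to the radial
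flow with mass $M_\sigma$ and any radius $R$ near $R_\sigma$, and gives
$$
\ve^{-2}g(\ve/R,M_\sigma)-\gamma M_\sigma\geq
l_\sigma+\bar a_\sigma(d/R-d/R_\sigma).
$$
Equality holds at $R=R_\sigma$, so the two sides have the same derivative there.
With \eqref{E:lagr} and \eqref{E:limits} this yields \eqref{E:balance}.
\end{proof}

\section{Convergence of minimizers to the sphere}\label{S:conv}

In this section and the next, $\ve\to0$ along a sequence and $E=E_\ve$ minimizes
$G_\ve$. By \eqref{E:upper} and \eqref{E:disint} we have
$\int_S\int_0^1e\,ds\leq C\ve^2$. The bound on $j$ in \eqref{E:coer} then gives
$\Hd(S)=m+O(\ve)$. Let $\mathbf V_\ve$ be the image of $\Hd\llcorner S$ under
$x\mapsto(x,\nu(x))$.

\begin{proposition}\label{P:conv}
Up to a subsequence and translations, $\mathbf V_\ve$ converges weakly to the
measure $\Hd\llcorner\Sd(dx)\otimes(\delta_x+\delta_{-x})$, with no loss of mass.
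\end{proposition}

\begin{proof}
By \eqref{E:coer} we can choose $s_0\in(1/3,2/3)$ such that
$\theta_0:=\theta(\cdot,s_0)$ satisfies
$$
\int_S\ve^{-2}|\theta_0-\nu|^2+|D_S\theta_0|^2\leq C .
$$

{\bf Step 1: limits have even multiplicity.} For smooth surfaces in $\R^3$,
integrality under a bound of this kind was obtained in \cite{LR} using Gauss
graphs. We use slices instead. Let $\mathbf V=\mu(dx)\otimes\mathbf V_x$ be a
weak$^*$ limit of translates of $\mathbf V_\ve$, and fix $\mathbf e\in\Sd$. By the
coarea formula and Fatou's lemma, for almost every $t\in(0,1)$ the currents
$S\cap\{|\theta_0-\mathbf e|<t\}$ have bounded boundary mass along a subsequence.
By the Federer--Fleming closure theorem, the vector measure
$(\int_U\xi\,d\mathbf V_x(\xi))\,\mu$ is then the normal measure of an integer
rectifiable current, where $U:=\{|\xi-\mathbf e|<t\}$ and $t$ is generic.

Take a countable base of $\Sd$ made of such caps. We have
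$|\int_U\xi\,d\mathbf V_x|\geq\mathbf V_x(U)/2$, so $\mu=\Theta\Hd\llcorner\Sigma$
with $\Sigma$ rectifiable. Moreover
$\Theta\int_U\xi\,d\mathbf V_x\in\mathbb Z\,\nu_\Sigma(x)$ for almost every $x$ and
all these caps. Taking small caps, we find
$\Theta\mathbf V_x=\Theta_+\delta_{\nu_\Sigma}+\Theta_-\delta_{-\nu_\Sigma}$ with
integers $\Theta_\pm$. Since $|E|\to0$, we have $\nu\,\Hd\llcorner S\to0$ as
distributions. Hence $\Theta_+=\Theta_-$.

{\bf Step 2: no mass vanishes.} For each cube $Q$ of the unit grid let
$$
b_Q:=\int_{S\cap3Q}1+|D_S\theta_0|+\ve^{-2}|\theta_0-\nu|^2 .
$$
Then $\sum b_Q\leq C$, and $\Hd(S\cap Q)\leq C(b_Q^{1/d}+\ve^2)b_Q$ by Lemma
\ref{L:sob}. So the cubes with $b_Q\leq\eta$ carry area at most
$C(\eta^{1/d}+\ve^2)$, and there are at most $C/\eta$ other cubes. Order the cubes
by decreasing $b_Q$, pass to a diagonal subsequence, and group the cubes that
stay at bounded distance from each other. This gives at most countably many
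mutually diverging sequences of translations. The corresponding limits $\mu_i$
have masses $a_im>0$, with $\sum a_i=1$.

{\bf Step 3: the lower bound.} Let $X=X_\ve$ be vector fields that are uniformly
bounded in $C^1$. By \eqref{E:stokes}, \eqref{E:tau} and \eqref{E:coer},
$$
\left|6\int_S(X\cdot\nu)\int_0^1wH\,ds-\int_S\dv_SX\right|
\leq C\|X\|_{C^1}\int_S\int_0^1\Big(\sqrt e+\frac e\ve\Big)ds=O(\ve).
$$
Integrate Proposition \ref{P:bend} over $S$ with $\xi=X\cdot\nu$. Letting
$\ve\to0$ and then $\eta\to0$, we get from \eqref{E:upper}
$$
\limsup\int_S\big(2\dv_SX-|X|^2\big)\leq d^2m .
$$
Take for $X$ a finite sum of compactly supported fields, translated along the
sequences of Step 2, and optimize. It follows that each $\mu_i$ has mean
curvature $\vec H_i\in L^2(\mu_i)$, and that
$\sum_i\int|\vec H_i|^2d\mu_i\leq d^2m$.

Lemma \ref{L:will}, applied to $\mu_i/2$, now gives
$\sum a_i^{1-2/d}\leq1=\sum a_i$. So there is only one limit, it has full mass,
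and equality holds in Lemma \ref{L:will}.
\end{proof}

\section{Rigidity near the sphere}\label{S:rigid}

It remains to compare $E$ with the best shell exactly. The argument is a second
order expansion in the spirit of Fuglede \cite{Fu}. We do not know that $S$
consists of graphs. Instead, Lemma \ref{L:sob} will show that the part of $S$
where this fails is negligible compared with the second order terms.

\begin{proof}[Proof of Theorem \ref{T:main1}]
Take a sequence as in Proposition \ref{P:conv}. It suffices to show that, for
small $\ve$, the set $E$ is a translate of $\{R_-<|x|<R_+\}$ and is transported
by the two radial flows. The asymptotic formulas then follow from
\eqref{E:upper} by scaling.

Let $S_+:=S\cap\{x\cdot\nu\geq0\}$ and $S_-:=S\setminus S_+$. Put $D:=D_\sigma$
on $S_\sigma\times(0,1)$, and $\delta_1:=\int_S\int_0^1D\,ds\leq C$. Choose a new
$s_0\in(1/3,2/3)$ with $\int_SD(\cdot,s_0)\leq3\delta_1$, and let
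$\theta_0:=\theta(\cdot,s_0)$. Fix a smooth $\chi\colon[0,\infty)\to[0,1]$, equal
to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$, and set
$$
\chi_\sigma(x):=\chi\big(|x-\sigma\theta_0(x)|+\big||x|-1\big|\big).
$$
Let $y_\sigma$ minimize $\int_S\chi_\sigma(|x-y|-R_\sigma)^2$ over $|y|\leq1/10$.
By Proposition \ref{P:conv}, $y_\sigma\to0$. Finally put
$$
\mathsf d:=\min\{1,|x-y_\sigma-\sigma R_\sigma\nu|\}\ \text{ on }S_\sigma,\qquad
\delta_2:=\int_S\mathsf d^2,\qquad\delta:=\delta_1+\delta_2 .
$$
Again by Proposition \ref{P:conv}, $\delta_2\to0$. In Steps 1--5 we assume that
$\delta>0$ along a subsequence and derive a contradiction.

\smallskip
{\bf Step 1: the exceptional set.} We claim that
$\Hd(\{\mathsf d>\eta\})=o(\delta)$ for each small $\eta>0$. Let
$\mathsf d_0:=\min_\sigma|x-y_\sigma-\sigma R_\sigma\theta_0|$. Apply Lemma
\ref{L:sob} to $\theta_0$ and to a Lipschitz function of $\mathsf d_0$ which
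vanishes for $\mathsf d_0\leq3\eta/8$ and equals $1$ for $\mathsf d_0\geq\eta/2$.

The set $\{|\theta_0-\nu|>\eta/8\}$ has measure at most $C_\eta\ve^2\delta$.
Outside it, $\mathsf d>\eta$ implies $\mathsf d_0\geq\eta/2$, and
$\mathsf d_0>3\eta/8$ implies $\mathsf d>\eta/8$. So the set $U$ of the lemma has
measure at most $C_\eta\delta$. Since $|D_S\theta_0|\leq C+C\sqrt{D(\cdot,s_0)}$,
we also have $\int_U|D_S\theta_0|\leq C_\eta\delta$. Together with Chebyshev's
inequality this gives
$$
\Hd(\{\mathsf d>\eta\})\leq C_\eta\min\{\delta^{n/d}+\ve^2\delta,\ \delta_2\}
=o(\delta).
$$

Choose $\eta_\ve\to0$ so slowly that the set
$S^*:=\{\mathsf d>\eta_\ve\}\cup\{|\theta_0-\nu|>1/100\}$ has measure $o(\delta)$,
and let $S'_\sigma:=S_\sigma\setminus S^*$. On $S'_\sigma$ we have $\chi_\sigma=1$
and $\chi_{-\sigma}=0$. By Cauchy--Schwarz,
\begin{equation}\label{E:exc}
\int_{S^*}\Big(1+|D_S\theta_0|+\int_0^1w|D_S\theta|\,ds\Big)=o(\delta),\qquad
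\int_S|\nabla_S\chi_\sigma|=o(\delta).
\end{equation}

\smallskip
{\bf Step 2: each sheet covers the sphere once.} When dealing with a single
sheet we drop the index $\sigma$ and move $y_\sigma$ to the origin. We also
replace $(\nu,\theta)$ by $(\sigma\nu,\sigma\theta)$, which leaves
\eqref{E:stokes} unchanged. Write
$$
x=R(1+u)\,\omega,\quad\omega\in\Sd,\qquad t:=|\Pi_\nu\omega|,\qquad
d\Omega:=(\nu\cdot\omega)\,|x|^{-d}\,d\Hd .
$$
On $S'$ we have $\nu\cdot\omega=\sqrt{1-t^2}$, and $|u|+t$ is comparable to
$\mathsf d\leq\eta_\ve$. Let
$$
U_1:=\int_{S'}u\,d\Omega,\qquad U_2:=\int_{S'}u^2\,d\Omega,\qquad
U_3:=\int_{S'}t^2\,d\Omega .
$$
Then $U_2+U_3\leq C\delta_2$, and
\begin{equation}\label{E:delta2}
\delta_2\leq C\sum_\sigma(U_{2,\sigma}+U_{3,\sigma})+o(\delta).
\end{equation}

Let $Y$ be a smooth tangent field on $\Sd$, and let $\zeta$ be Lipschitz and
vanish near the origin. Stokes' formula for the pull-back of
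$\iota_Y\mathrm{vol}_{\Sd}$ under $\omega$ reads
\begin{equation}\label{E:sph}
\int_S\zeta\,(\dv Y)(\omega)\,d\Omega
=-\int_S|x|^{1-d}\big((\nu\cdot\omega)Y-(\nu\cdot Y)\omega\big)\cdot\nabla_S\zeta .
\end{equation}
Take $\zeta=\chi_\sigma$. By \eqref{E:exc}, the image of $\chi_\sigma\,d\Omega$
under $\omega$ has a $BV$ density with total variation $o(\delta)$. This density
is $o(\delta)$-close in $L^1$ to the number $\mathsf n(\omega)$ of points of $S'$
in the direction $\omega$. By Poincar\'e's inequality, $\mathsf n$ is
$o(\delta)$-close in $L^1$ to a constant. The constant tends to $1$ by
Proposition \ref{P:conv}, and $\mathsf n$ is integer valued. Therefore
\begin{equation}\label{E:deg}
\|\mathsf n-1\|_{L^1(\Sd)}=o(\delta).
\end{equation}
Since $d\Hd=R^d(1+u)^d(1-t^2)^{-1/2}d\Omega$ on $S'$, it follows that
\begin{equation}\label{E:area}
\Hd(S_\sigma)=R^d\Big(|\Sd|+d\,U_1+\frac{d(d-1)}2U_2+\frac12U_3\Big)+o(\delta).
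\end{equation}

\smallskip
{\bf Step 3: the spectral gap.} We first bound $U_{1,\pm}$, working in the
original coordinates. Since $|E|\to0$, the relative isoperimetric inequality in
unit cubes gives $|E\setminus[-2,2]^n|\leq C\Hd(S^*)^{n/d}=o(\delta)$. Stokes'
formula with $\zeta=\chi_\sigma x_i$ and \eqref{E:exc} give
$\int_{S'_\sigma}\nu=o(\delta)$. Now apply the divergence theorem to a compactly
supported field equal to $x/n$ on $[-2,2]^n$. We find
$$
|E|=\frac1n\sum_\sigma\int_{S'_\sigma}(x-y_\sigma)\cdot\nu+o(\delta)
=\sum_\sigma\frac{\sigma R_\sigma^n}n\int_{S'_\sigma}(1+u)^n\,d\Omega+o(\delta).
$$
By \eqref{E:constr} and \eqref{E:deg}, this means that
\begin{equation}\label{E:vol}
\sum_\sigma\sigma R_\sigma^nU_{1,\sigma}=O(\delta_2)+o(\delta).
\end{equation}
By \eqref{E:disint} and the definition of $D_\sigma$, we also have
\begin{equation}\label{E:mass}
\Big|m-\sum_\sigma M_\sigma\Hd(S_\sigma)\Big|\leq C(\ve\sqrt\delta+\ve^2\delta).
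\end{equation}
Note that $\delta_2=o(\sqrt\delta)$. So \eqref{E:mass}, \eqref{E:area} and
\eqref{E:constr} give $\sum_\sigma M_\sigma R_\sigma^dU_{1,\sigma}=o(\sqrt\delta)$.
Combined with \eqref{E:vol}, this shows that $U_{1,\pm}=o(\sqrt\delta)$.

Return to a single sheet. Define $v$ on $\Sd$ by $v:=u$ where $\mathsf n=1$, and
$v:=0$ elsewhere. The choice of $y_\sigma$ gives $\int_S\chi_\sigma u\,\omega=0$.
With \eqref{E:deg} we conclude that
$$
\int_{\Sd}v=o(\sqrt\delta),\qquad\int_{\Sd}v\,\omega=o(\sqrt\delta),\qquad
\int_{\Sd}v^2=U_2+o(\delta).
$$
Taking $\zeta=\chi_\sigma u$ in \eqref{E:sph}, and using \eqref{E:exc} and
\eqref{E:deg}, we get
$$
\Big|\int_{\Sd}v\dv Y\Big|\leq(1+o(1))\,U_3^{1/2}\|Y\|_{L^2}
+o(\delta)\big(\|Y\|_\infty+\|\dv Y\|_\infty\big).
$$
Let $v^\perp$ be the part of $v$ orthogonal to the spherical harmonics of degrees
$0$ and $1$, and solve $\Delta\psi=v^\perp$. Then
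$\|v^\perp\|_\infty+\|\nabla\psi\|_\infty\leq C$. The next eigenvalue of the
sphere is $2n$, so $\|\nabla\psi\|_{L^2}^2\leq\|v^\perp\|_{L^2}^2/(2n)$. Use for
$Y$ the gradients of the heat regularizations of $\psi$. This yields
$\|v^\perp\|_{L^2}^2\leq U_3/(2n)+o(\delta)$, hence $2nU_2\leq U_3+o(\delta)$, and
so
\begin{equation}\label{E:gap}
U_3-d\,U_2\geq\tfrac12U_3+U_2-o(\delta).
\end{equation}

\smallskip
{\bf Step 4: the curvature terms.} Let $\phi(u)$ be either $1$ or $u$, and apply
\eqref{E:stokes} to $\theta(\cdot,s)$ and $X:=\chi_\sigma\phi(u)\,\omega$. Multiply
by $wb$, where $b=b(s)$ is bounded, and integrate in $s$. By \eqref{E:exc} the
set $S^*$ contributes $o(\delta)$.

On $S'$ we have $|\Pi_\nu X|\leq Ct$. The differential of $\phi(u)\omega$ is a
bounded combination of $I$ and $\omega\otimes\omega$, so
$|\nu\cdot(D_SX\,\theta)|\leq Ct\tau$. Recall \eqref{E:tau}, and note that
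$\tau\leq\ve\sqrt D$ and $w|D_S\theta|\leq C(1+\sqrt D)$. After multiplication by
$w$, the right-hand integrand of \eqref{E:stokes} therefore differs from
$w\dv_SX$ by at most $C\ve(D+t^2)$. Moreover
$\dv_SX=\phi\,(d-t^2)/|x|+\phi'\,t^2/R$. With $\bar b:=\int_0^1wb\,ds$ we obtain
$$
\int_{S'}\phi\,(\nu\cdot\omega)\int_0^1wb\tr K\,ds
=\frac{\bar b}R\int_{S'}\Big(\phi\,\frac{d-t^2}{1+u}+\phi't^2
-d\,\phi\sqrt{1-t^2}\Big)+o(\delta).
$$

Take first $\phi=1$ and $b=a_\sigma$. The factor $\nu\cdot\omega$ on the left can
be dropped, because $\int_{S'}\int_0^1t^2\sqrt D\,ds\leq C\eta_\ve\delta$.
Expanding the right-hand side, we find
\begin{equation}\label{E:curv}
\int_{S_\sigma}\int_0^1wa_\sigma\tr K_\sigma\,ds
=\bar a_\sigma R^{d-1}\Big(-d\,U_1-d(d-1)U_2+\frac{d-2}2U_3\Big)+o(\delta).
\end{equation}
Next take $\phi=u$ and $b=6$. The right-hand side is $U_3-d\,U_2+o(\delta)$, and
the left-hand side is at most $C(U_2\delta_1)^{1/2}$. By \eqref{E:gap},
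$U_2+U_3\leq C\delta_1+o(\delta)$. In view of \eqref{E:delta2}, for small $\ve$
\begin{equation}\label{E:d1}
\delta\leq C\delta_1 .
\end{equation}

\smallskip
{\bf Step 5: the comparison.} Integrate \eqref{E:calib} over $S_\sigma$ and sum
over $\sigma$. Use \eqref{E:disint}, \eqref{E:area}, \eqref{E:curv} and the
identity $G_\ve^*-\gamma m=|\Sd|\sum_\sigma l_\sigma R_\sigma^d$. By
\eqref{E:limits} and \eqref{E:balance}, the result is
$$
G_\ve(E)-G_\ve^*\geq c\,\delta_1+\Lambda\sum_\sigma\sigma R_\sigma^nU_{1,\sigma}
+\kappa d(d-1)\sum_\sigma(U_{3,\sigma}-d\,U_{2,\sigma})-o(\delta).
$$
The second term on the right is $o(\delta)$, by \eqref{E:vol} and $\Lambda\to0$.
The third is at least $-o(\delta)$ by \eqref{E:gap}. The left-hand side is
non-positive, because $E$ is a minimizer. So $\delta_1=o(\delta)$, which
contradicts \eqref{E:d1}.

\smallskip
{\bf Step 6: the equality case.} We have shown that $\delta=0$ for small $\ve$.
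Thus, up to null sets, $S_\sigma\subset\partial B_{R_\sigma}(y_\sigma)$ and
$\theta=\nu=\sigma(x-y_\sigma)/R_\sigma$ there. Also $r=r_\sigma$ and
$j=j_\sigma$, and $\cG$ has full measure because $\tau=0$. By \eqref{E:mass} and
\eqref{E:constr}, each $S_\sigma$ is the whole sphere. Hence
$$
\mathbf 1_E=\mathbf 1_{B_{R_+}(y_+)}-\mathbf 1_{B_{R_-}(y_-)} .
$$
By Proposition \ref{P:loc}(ii), the sum of the two radial flows is an optimal
plan from $E$ to $F$. Its first marginal is
$$
\mathbf 1_E=\big(\mathbf 1_{B_{R_+}(y_+)}-\mathbf 1_{B_{R_0}(y_+)}\big)
+\big(\mathbf 1_{B_{R_0}(y_-)}-\mathbf 1_{B_{R_-}(y_-)}\big),
$$
where $R_0^n=R_+^n-n\ve R_+^dM_+=R_-^n+n\ve R_-^dM_-$. Comparing the two formulas
gives $y_+=y_-$. The second marginal identifies $F$.
\end{proof}

\section{Optimal indeterminacy and strong repulsion}

\begin{proof}[Proof of Theorem \ref{T:main2}]
By scaling we may assume $|E|=|B_1|$. By Theorem \ref{T:main1} and scaling, for
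every large $\lambda$ the functional $\Per+\lambda\W$ has, at this volume, a
unique minimizer up to translations. It is a shell $E_\lambda$ centred at the
origin, and $\Per(E_\lambda)\to\infty$ as $\lambda\to\infty$.

The radii of $E_\lambda$ depend continuously on $\lambda$. Indeed, if
$\lambda_i\to\lambda$, the radii of $E_{\lambda_i}$ are bounded. By lower
semicontinuity every limit of these shells minimizes $\Per+\lambda\W$, and so
equals $E_\lambda$.

Hence, if $C_0$ is large, $\Per(E)=\Per(E_\lambda)$ for some large $\lambda$. A
centred shell is determined by its volume and perimeter, so
$E^\sharp=E_\lambda$. Minimality and uniqueness of $E_\lambda$ give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main3}]
Let $E$ minimize \eqref{E:BCL}. Thin shells of volume $|B_1|$ have arbitrarily
small $\W$, so comparison with them shows that $\W(E)\to0$ as $\lambda\to\infty$.
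By the interpolation inequality $\W(E)^{1/p}\Per(E)\geq c|E|^{1+1/p}$ of
\cite[Section 2]{CG}, it follows that $\Per(E)\to\infty$. So Theorem
\ref{T:main2} applies for large $\lambda$. If $E$ were not a translate of
$E^\sharp$, then $E^\sharp$ would have strictly smaller energy.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Al} F. Almgren, \emph{Optimal isoperimetric inequalities}, Indiana Univ.
Math. J. 35 (1986).
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded
variation and free discontinuity problems}, Oxford Univ. Press, 2000.
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric
spaces and in the space of probability measures}, Birkh\"auser, 2005.
\bibitem{Br} S. Brendle, \emph{The isoperimetric inequality for a minimal
submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021).
\bibitem{BE} S. Brendle, M. Eichmair, \emph{Proof of the Michael--Simon--Sobolev
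inequality using optimal transport}, J. Reine Angew. Math. 804 (2023).
\bibitem{BCL} G. Buttazzo, G. Carlier, M. Laborde, \emph{On the Wasserstein
distance between mutually singular measures}, Adv. Calc. Var. 13 (2020).
\bibitem{CFM} L. Caffarelli, M. Feldman, R. McCann, \emph{Constructing optimal
maps for Monge's transport problem as a limit of strictly convex costs}, J. Amer.
Math. Soc. 15 (2002).
\bibitem{CG} J. Candau-Tilh, M. Goldman, \emph{Existence and stability results
for an isoperimetric problem with a non-local interaction of Wasserstein type},
arXiv:2108.11102.
\bibitem{CaM} J. S. Case, D. Mengesha, \emph{The sharp $L^2$-Michael--Simon
inequality}, arXiv:2610.12309.
\bibitem{CF} F. Cavalletti, S. Farinelli, \emph{Indeterminacy estimates and the
size of nodal sets in singular spaces}, Adv. Math. 389 (2021).
\bibitem{Fu} B. Fuglede, \emph{Stability in the isoperimetric problem for convex
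or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989).
\bibitem{GM} W. Gangbo, R. McCann, \emph{The geometry of optimal transportation},
Acta Math. 177 (1996).
\bibitem{Kl} B. Klartag, \emph{Needle decompositions in Riemannian geometry},
Mem. Amer. Math. Soc. 249 (2017).
\bibitem{LPR} L. Lussardi, M. A. Peletier, M. R\"oger, \emph{Variational analysis
of a mesoscale model for bilayer membranes}, arXiv:1402.6600.
\bibitem{LR} L. Lussardi, M. R\"oger, \emph{Gamma convergence of a family of
surface--director bending energies with small tilt}, arXiv:1501.02600.
\bibitem{Mc95} R. McCann, \emph{Existence and uniqueness of monotone
measure-preserving maps}, Duke Math. J. 80 (1995).
\bibitem{Mc97} R. McCann, \emph{A convexity principle for interacting gases},
Adv. Math. 128 (1997).
\bibitem{Me} U. Menne, \emph{Second order rectifiability of integral varifolds of
locally bounded first variation}, J. Geom. Anal. 23 (2013).
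\bibitem{NTV} M. Novack, I. Topaloglu, R. Venkatraman, \emph{Least Wasserstein
distance between disjoint shapes with perimeter regularization},
arXiv:2108.04390.
\bibitem{PR} M. A. Peletier, M. R\"oger, \emph{Partial localization, lipid
bilayers, and the elastica functional}, Arch. Ration. Mech. Anal. 193 (2009).
\bibitem{SS} A. Sagiv, S. Steinerberger, \emph{Transport and interface: an
uncertainty principle for the Wasserstein distance}, SIAM J. Math. Anal. 52
(2020).
\bibitem{Sc} R. Sch\"atzle, \emph{Lower semicontinuity of the Willmore functional
for currents}, J. Differential Geom. 81 (2009).
\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Australian
National University, 1983.
\bibitem{Vi} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.
\bibitem{XZ} Q. Xia, B. Zhou, \emph{The existence of minimizers for an
isoperimetric problem with Wasserstein penalty term in unbounded domains},
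arXiv:2002.07129.
\end{thebibliography}

\end{document}
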